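\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\def\ZZ{\mathbb Z}
\def\NN{\mathbb N}
\def\FF{\mathbb F}
\def\bx{{\bf x}}
\def\by{{\bf y}}
\def\br{{\bf r}}
\def\bh{{\bf h}}
\def\bX{{\bf X}}
\def\bg{\boldsymbol{\gamma}}
\def\one{{\bf 1}}
\def\Res{{\rm Res}}
\def\ord{{\rm ord}}
\def\head#1{\bigskip\noindent{\sf #1}\par\nobreak\smallskip}
\def\stat#1{\medskip\noindent{\bf #1}}

\begin{document}

\title{On the error of integration by the sequences of Halton and Sobol'}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $(\bx_n)_{n\ge0}$ be an $s$-dimensional Halton, Sobol', Faure or Niederreiter
sequence. The Koksma--Hlawka inequality bounds the error of integration by
$O(N^{-1}\log^sN)$. Owen and Pan asked where these logarithms are when the integrand
is fixed. We prove that a smooth integrand never needs more than one of them:
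$$
 \frac1N\sum_{n<N}f(\bx_n)-\int f=O\Big(\frac{\log N}{N}\Big)
 \quad\mbox{for every } s \mbox{ and every } f\in C^{s+1}([0,1]^s).
$$
For the three digital sequences the error is $O(1/N)$ when $N$ is a power of the base.
In the other direction, for each $r\in(1,s]$ we give an explicit function of bounded
variation whose error has maximal order $N^{-1}\log^rN$.
\end{abstract}

\section{Introduction}

Consider points $\bx_n=(x_{n,1},\dots,x_{n,s})\in[0,1)^s$, $n\ge0$. For a function $f$
on $[0,1]^s$ and a finite interval $I$ of nonnegative integers, put
\begin{equation*}
 S_I(f)=\sum_{n\in I}\Big(f(\bx_n)-\int_{[0,1]^s} f\Big),\qquad S_N(f)=S_{[0,N)}(f).
\end{equation*}
Thus $S_N(f)/N$ is the error of the quasi-Monte Carlo rule. The following are the
classical choices of the points.

\texttt{Definition 1} ([Ha]). {\it Let $b_1,\dots,b_s\ge2$ be pairwise coprime.
\texttt{Halton's sequence} has $x_{n,i}=\sum_{j\ge0}n_{i,j}b_i^{-j-1}$, where
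$n=\sum_{j\ge0}n_{i,j}b_i^j$ is the expansion of $n$ in base $b_i$.}

Now let $b$ be a prime. To an integer $n=\sum_jn_jb^j$ we attach the polynomial
$n(z)=\sum_jn_jz^j\in\FF_b[z]$. The degree of $F\in\FF_b(z)$ is the degree of its
numerator minus that of its denominator, and $\Res\,F\in\{0,\dots,b-1\}$ is the
coefficient of $z^{-1}$ in its expansion at infinity.

\texttt{Definition 2.} {\it Let $\pi_1,\dots,\pi_s\in\FF_b[z]$ be distinct monic
irreducible polynomials of degrees $e_1,\dots,e_s$. For each $i$ and each $a\ge1$, let
the $y_{i,l}$ with $(a-1)e_i<l\le ae_i$ form a basis of the polynomials of degree less
than $e_i$. The sequence
\begin{equation*}
 x_{n,i}=\sum_{l\ge1}\Res\big(n(z)F_{i,l}\big)\,b^{-l},\qquad
 F_{i,l}=y_{i,l}\big/\pi_i^{\lceil l/e_i\rceil},
\end{equation*}
is of \texttt{Niederreiter type}. It is \texttt{triangular} if $\deg F_{i,l}=-l$ for
all $i,l$.}

This class contains Niederreiter's sequences [Ni1]. The sequences of Faure [Fa]
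($F_{i,l}=(z-i+1)^{-l}$) and of Sobol' [So] are triangular members of it (see [Te]).
In the latter case $b=2$, and the recurrence for the direction numbers says that
$\pi_iF_{i,l}$ is a polynomial for $l\le e_i$ and equals $F_{i,l-e_i}$ for $l>e_i$.
The initial direction numbers are arbitrary.

For all these sequences the Koksma--Hlawka inequality gives (see [Ni2])
\begin{equation}\label{KH}
 S_N(f)=O(\log^sN)
\end{equation}
if $f$ has bounded variation in the sense of Hardy and Krause. In 2014--2015, Levin
[Le1], [Le2], [Le3] showed that the discrepancy estimate behind (\ref{KH}) is exact
for Halton's sequence and for shifted Niederreiter sequences. This concerns a worst
function, which may change with $N$.

Less is known about a fixed $f$. In 1989, Hellekalek and Larcher [HeLa] studied the
boundedness of $S_N(f)$ for smooth $f$ and the one-dimensional Halton sequence. In 2021,
Owen and Pan [OwPa] proved, nonconstructively, that for every sequence some fixed $f$
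of bounded variation needs every power $\log^rN$ with $r<(s-1)/2$. They could not
exhibit a function of bounded variation that needs $r>1$ for the sequence of Halton or
Sobol', and they asked: where are the logs? Their computations even indicated that
$S_N(f)$ is bounded for $f=(x_1-1/2)(x_2-1/2)$ and Halton's sequence. The recent survey
[Ow] also notes that errors of the size allowed by the Koksma--Hlawka inequality are
not observed in applications.

We answer this question in terms of the following measure of smoothness. Let $W$ be the
space of continuous $f$ on $[0,1]^s$ whose distributional derivatives
$\partial^uf=(\prod_{i\in u}\partial/\partial x_i)f$ are integrable for all
$u\subseteq\{1,\dots,s\}$. For $u\ne\emptyset$, let $g_u$ be the integral of
$\partial^uf$ over the variables $x_i$, $i\notin u$. We extend $g_u$ by zero from
$[0,1]^u$ to $\mathbb R^u$ and set, for integers $L\ge0$,
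\begin{equation*}
 \omega(L)=\omega_f(L)=\sum_{u\ne\emptyset}\ \sup_{\|\bh\|_\infty\le2^{-L}}
 \|g_u(\cdot+\bh)-g_u\|_1,\qquad
 \|f\|_A=\sup_{L\ge0}\,(L+1)^A\omega(L).
\end{equation*}
Let $W_A=\{f\in W:\|f\|_A<\infty\}$ for $A\ge0$. Then $W_0=W$. If $f\in C^{s+1}$, then
$\omega(L)=O(2^{-L})$, so $f$ lies in every $W_A$. So do $\prod_i|x_i-1/2|$ and
$\prod_ix_i^\theta$ with $\theta>0$. Finally, write
\begin{equation*}
 \mu_i=\int_{[0,1]^s}\frac{\partial f}{\partial x_i},\qquad
 R_N(f)=S_N(f)-\sum_{i=1}^s\mu_i\sum_{n<N}\Big(x_{n,i}-\frac12\Big).
\end{equation*}
Each inner sum is $O(\log N)$, by the one-dimensional case of (\ref{KH}).

\section{The Theorems and their proofs}

Throughout, $s\ge2$. The constants in $\ll$ and $O(\cdot)$ may depend on the sequence
and on $A$, and on nothing else unless this is indicated.

\stat{Theorem 1.} {\it Let $A>s$, $f\in W_A$ and $N\ge3$.

{\rm(a)} For Halton's sequence, $|R_N(f)|\ll\|f\|_A$. Thus $S_N(f)$ is bounded if
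$\mu_1=\dots=\mu_s=0$. In all other cases
$0<\limsup_{N\to\infty}|S_N(f)|/\log N<\infty$.

{\rm(b)} For a sequence of Niederreiter type,
\begin{equation*}
 |R_N(f)|\ll\|f\|_A\log\log N\qquad\mbox{and}\qquad
 |S_{b^m}(f)|\ll\|f\|_A\quad(m\ge1).
\end{equation*}

{\rm(c)} For a triangular sequence there are $k_0,\delta>0$ with the following property.
Let $d(m)$ be the distance from $m$ to the set
$\{kb^j:k,j\in\ZZ,\ 0\le k\le k_0,\ j\ge0\}$. If $\omega(L)=O_f(2^{-\alpha L})$ for some
$\alpha>0$, then
\begin{equation*}
 S_{b^m}(f)=-\frac{\mu_1+\dots+\mu_s}{2}+O_{f,\alpha}\big(2^{-\delta\alpha\,d(m)}\big).
\end{equation*}}

\stat{Theorem 2.} {\it Let the sequence be Halton's or of Niederreiter type.

{\rm(a)} Let $f$ be the indicator of the box $[{\bf0},\bg)=\prod_i[0,\gamma_i)$, where
$\bg$ is the rational point {\rm(\ref{gH})} or {\rm(\ref{gN})}, respectively. Then
$\limsup_{N\to\infty}|S_N(f)|/\log^sN>0$.

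{\rm(b)} If $0\le A\le s-1$, $f\in W_A$ and $N\ge3$, then
$|S_N(f)|\ll\|f\|_A\log^{s-A}N$. If $0<A<s-1$, then the function {\rm(\ref{fA})} lies in
$W_A$ and satisfies $\limsup_{N\to\infty}|S_N(f)|/\log^{s-A}N>0$.}

\medskip
So a power of $\log N$ above the first occurs only when the mixed derivatives have no
more than logarithmic smoothness. Theorem 1(a) proves the boundedness observed in [OwPa]
for Halton's sequence. It also applies to $f(1-|2x_1-1|,\dots,1-|2x_s-1|)$, which lies
in $W_A$, has the same integral as $f$, and has all $\mu_i=0$. Hence Halton's points,
folded in this way, integrate every $f\in W_A$, $A>s$, with error $O_f(1/N)$ for all $N$.

In Theorem 1(c), the $m$ with $d(m)\le\varepsilon m$ have upper density $O(\varepsilon)$.
For the other $m$ we obtain the leading term of the error with a power saving in $N=b^m$.

The results are asymptotic for fixed $s$. For Halton's sequence the constants in the
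upper bounds are ineffective.

The proofs use the following ideas from earlier work. Levin [Le4] applied $p$-adic
Diophantine approximation to the Fourier expansion of Halton's sequence in order to
bound its $L_p$ discrepancy. Lemma 5 is the argument of Stothers [St] and Mason [Ma].
The splitting of polynomials in Lemma 7 is a standard tool in positive characteristic
(see, e.g., [De]). The boxes in \S2.4 are those of [Le1], [Le2], [Le3], adapted so that
the corner does not depend on $N$.

\head{2.1 Construction of the functions $K_\br g$.}

For a sequence of Niederreiter type, put $b_i=b$ and $E=e_1+\dots+e_s$. In both cases
let $B=b_1\cdots b_s$. For $u\ne\emptyset$ and $\br\in\NN^u$, where $\NN=\{1,2,\dots\}$,
write
\begin{equation*}
 |\br|=\sum_{i\in u}r_i,\qquad \bar r=\max_{i\in u}r_i,\qquad
 P_\br=\prod_{i\in u}b_i^{r_i}.
\end{equation*}
An {\it $\br$-box} is obtained by fixing the first $r_i$ base $b_i$ digits of $x_i$ for
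each $i\in u$. A {\it block} of length $Q$ is an interval $[kQ,(k+1)Q)$ with $k\ge0$ an
integer. Let $Q_\br=P_\br$ for Halton's sequence, and $Q_\br=b^{|\br|+E}$ otherwise. Then
\begin{equation}\label{P}
 \mbox{a block of length $Q_\br$ puts equally many $\bx_n$ in all $\br$-boxes.}
\end{equation}
Indeed, for Halton's sequence the first $r$ digits of $x_{n,i}$ correspond bijectively to
$n\bmod b_i^r$. In Definition 2, $F_{i,1},\dots,F_{i,ae_i}$ form a basis of the space
$\{h/\pi_i^a:\deg h<ae_i\}$, so the first $ae_i$ digits of $x_{n,i}$ correspond
bijectively to $n(z)\bmod\pi_i^a$. Now (\ref{P}) follows from the Chinese Remainder
Theorem.

Let $\kappa(x,y)=y-\one(x\le y)$. In one variable,
$f(x)-\int f=\int_0^1\kappa(x,y)f'(y)\,dy$. Using this in each variable, we get
\begin{equation}\label{anova}
 f-\int f=\sum_{u\ne\emptyset}Kg_u,\qquad
 Kg(\bx)=\int_{[0,1]^u}g(\by)\prod_{i\in u}\kappa(x_i,y_i)\,d\by .
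\end{equation}
Let $\kappa_{i,r}(x,y)$ be the mean of $\kappa(\cdot,y)$ over the $b_i$-adic interval of
length $b_i^{-r}$ containing $x$. Then $\kappa_{i,0}=0$, and
$\kappa_{i,r}(x,y)=\kappa(x,y)$ unless $y$ lies in this interval. Define
\begin{equation*}
 K_\br g(\bx)=\int_{[0,1]^u}g(\by)\prod_{i\in u}
 (\kappa_{i,r_i}-\kappa_{i,r_i-1})(x_i,y_i)\,d\by .
\end{equation*}
This function is constant on $\br$-boxes and has integral zero. The $i$th factor in the
product is at most $1$ in absolute value. It vanishes unless $x_i$ and $y_i$ share their
first $r_i-1$ digits.

\stat{Lemma 1.} {\it Let $g\in L^1([0,1]^u)$.

{\rm(i)} $|S_I(K_\br g)|\ll\|g\|_1$ for every interval $I$.

{\rm(ii)} If $N\le\min_ib_i^m$, then there is a set $Z$ of measure at most
$N\sum_ib_i^{-m}$ such that
\begin{equation*}
 \Big|S_N(Kg)-\sum_{\br\in\NN^u,\ \bar r\le m}S_N(K_\br g)\Big|\ll\int_Z|g| .
\end{equation*}}

{\bf Proof.} By (\ref{P}), complete blocks of length $Q_\br$ contribute nothing to
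$S_I(K_\br g)$. There are at most two incomplete ones. Each contributes at most
$Q_\br\|K_\br g\|_1\le Q_\br BP_\br^{-1}\|g\|_1$. This gives (i).

The sum of the $K_\br$ with $\bar r\le m$ has the kernel $\prod_i\kappa_{i,m}(x_i,y_i)$.
It differs from $\prod_i\kappa(x_i,y_i)$ by at most the number of $i$ for which $x_i$ and
$y_i$ share their first $m$ digits. Put $\bx=\bx_n$ and sum this number over $n<N$. The
result is $O(1)$ by (\ref{P}), and it vanishes for $\by$ outside a set $Z$ of the stated
measure. \qed

\medskip
From the definition of $\omega$ and the triangle inequality,
\begin{equation}\label{om}
 \omega(L+1)\le\omega(L)\le2\omega(L+1),\qquad \|g_u\|_1\le\omega(0)\le2^L\omega(L).
\end{equation}
Let $J$ run over the $(L,\dots,L)$-boxes in $[0,1]^u$, and put
$\varphi_J=\one_J/{\rm vol}\,J$ and $g^{(L)}=\sum_J(\int_Jg)\varphi_J$. We have
\begin{equation}\label{appr}
 \|g_u-g_u^{(L)}\|_1\le\sum_J\frac1{{\rm vol}\,J}\int_J\int_J|g_u(\bx)-g_u(\by)|
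 \,d\bx\,d\by\le2^s\omega(L).
\end{equation}
Together with Lemma 1(i) and (\ref{om}), this yields
\begin{equation}\label{red}
 |S_I(K_\br g_u)|\ll\omega(L)\Big(1+2^L\max_J|S_I(K_\br\varphi_J)|\Big).
\end{equation}
If $u=\{i\}$, $r>L$, and $d_r(x)$ is the $r$th digit of $x$, then direct integration
gives
\begin{equation}\label{one}
 K_rg^{(L)}(x)=b_i^{-r}\Big(d_r(x)-\frac{b_i-1}2\Big)g^{(L)}(x).
\end{equation}
Consequently, for all $\br$ and $L$ we have
$K_\br\varphi_J(\bx)=\prod_{i\in u}G_i(x_i)$, where
\begin{itemize}
\item[(G1)] $|G_i|\le b_i^{L+1-r_i}$;
\item[(G2)] $G_i$ depends only on the digit in position $r_i$ and the digits in positions
$l\le\min(L,r_i-1)$;
\item[(G3)] the mean of $G_i$ over the digit in position $r_i$ is zero.
\end{itemize}

We first dispose of the terms with $|u|=1$. Put $\tilde g_i=g_{\{i\}}-\mu_i$ on $[0,1]$.
Then $\int\tilde g_i=0$ and $Kg_{\{i\}}=\mu_i(x_i-1/2)+K\tilde g_i$. By (\ref{anova}),
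\begin{equation}\label{RN}
 R_N(f)=\sum_{i=1}^sS_N(K\tilde g_i)+\sum_{|u|\ge2}S_N(Kg_u).
\end{equation}

\stat{Lemma 2.} {\it We have $|S_I(K_r\tilde g_i)|\ll\omega(\lfloor r/3\rfloor)$.}

{\bf Proof.} By Lemma 1(i) and (\ref{om}) we may take $r$ large. Let
$L=\lfloor r/3\rfloor$. By (\ref{appr}) we may replace $\tilde g_i$ by
$\tilde g_i^{(L)}$. The digit $d_r(x_{n,i})$ is constant on each block of length $Q_L$.
For Halton's sequence this is clear. In the other case it holds because
$\deg(hF_{i,r})\le-2$ when $\deg h<L+E$ and $r\ge L+2E$. So, by (\ref{P}) and
(\ref{one}), complete blocks contribute zero. The remaining terms, at most $2Q_L$ in
number, contribute $O(b_i^{2L-r}\|\tilde g_i\|_1)=O(\omega(L))$. \qed

\head{2.2 Using the Subspace Theorem.}

In this part the sequence is Halton's. We need the two-dimensional case of the $p$-adic
Subspace Theorem ([Sc]; see also [Bi]).

{\it Let $\mathcal S$ be a finite set of places of $\mathbb Q$ containing $\infty$, and
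let $\varepsilon>0$. For $v\in\mathcal S$, let $\ell_{1,v},\ell_{2,v}$ be linearly
independent rational linear forms in two variables. Then the nonzero $\bX\in\ZZ^2$ with
$\prod_{v\in\mathcal S}|\ell_{1,v}(\bX)\ell_{2,v}(\bX)|_v\le\|\bX\|_\infty^{-\varepsilon}$
lie on finitely many lines through the origin.}

\stat{Lemma 3.} {\it There is an $R_0$ with the following property. Let $R\ge R_0$, and
let $U\le B^R$ be a product of powers of the $b_j$, $j\ne i$. If integers $k,c,t$ satisfy
\begin{equation*}
 0<|k|,|c|\le2^{R/5},\qquad t\ge9R/10,\qquad k\equiv cU\pmod{b_i^t},
\end{equation*}
then $k=cU$.}

{\bf Proof.} Suppose that $k\ne cU$, and put $\bX=(k,cU)$. Let $\mathcal S$ consist of
$\infty$ and the primes dividing $B$. Take the forms $X_1-X_2,\ X_2$ at the primes
dividing $b_i$, and $X_1,X_2$ at the other places. The product in the theorem is at most
\begin{equation*}
 |kc|U\cdot U^{-1}\cdot b_i^{-t}\le2^{-R/2},
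\end{equation*}
while $\|\bX\|_\infty\le(2B)^R$. Therefore $cU=\lambda k$, where $\lambda$ belongs to a
finite set independent of $R$. Now $2^{9R/10}\le|k-cU|\le|1-\lambda|\,2^{R/5}$, so $R$ is
bounded. \qed

\stat{Lemma 4.} {\it Define $\eta\in(0,1/10)$ by $(2B^2)^\eta=2^{1/10}$. If $|u|\ge2$ and
$\br\in\NN^u$, then $|S_I(K_\br g_u)|\ll\omega(\lfloor\eta\bar r\rfloor)$.}

{\bf Proof.} Put $R=\bar r$, $L=\lfloor\eta R\rfloor$, $P_i=b_i^{r_i}$, $P=P_\br$ and
$e(x)=\exp(2\pi\sqrt{-1}\,x)$. By Lemma 1(i) and (\ref{om}) we may take $R$ large. Expand
\begin{equation*}
 G_i(x_{n,i})=\sum_{\nu\bmod P_i}\hat G_i(\nu)\,e(\nu n/P_i).
\end{equation*}
By (G3), only the $\nu$ with $b_i\nmid\nu$ occur. For these, let $\langle\nu\rangle_i$ be
the distance from $\nu$ to $b_i^{r_i-L}\ZZ$ if $r_i>L$, and let $\langle\nu\rangle_i=1$
if $r_i\le L$. Then
\begin{equation}\label{four}
 |\hat G_i(\nu)|\ll\frac{b_i^L}{P_i\langle\nu\rangle_i},\qquad
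 \sum_{\nu\bmod P_i,\ b_i\nmid\nu}\frac1{\langle\nu\rangle_i}\ll b_i^LR .
\end{equation}
The second bound is a harmonic sum. For $r_i\le L$, the first follows from (G1). For
$r_i>L$, by (G2), the interval $[0,P_i)$ splits into $b_i^{L+1}$ arithmetic progressions
of difference $b_i^L$ on which $G_i(x_{n,i})$ is constant. On each of them the sum of
$e(-\nu n/P_i)$ has modulus at most $P_ib_i^{-L}/\langle\nu\rangle_i$, and (G1) again
gives the bound.

Given $(\nu_i)_{i\in u}$, define $k\in(-P/2,P/2]$ by $k/P\equiv\sum_i\nu_i/P_i\pmod1$.
Then
\begin{equation}\label{crt}
 k\equiv\nu_iP/P_i\pmod{P_i},\qquad i\in u.
\end{equation}
So $k$ determines all the $\nu_i$, and $b_j\nmid k$ for every $j\in u$. Since
$|\sum_{n\in I}e(kn/P)|\le P/|k|$, we obtain
\begin{equation}\label{sum}
 |S_I(K_\br\varphi_J)|\ll B^L\sum_{(\nu_i)}
 \frac1{|k|\prod_{i\in u}\langle\nu_i\rangle_i}.
\end{equation}
Let $Y=2^{R/5}$. By (\ref{four}), the terms with $|k|>Y$ add up to $O(B^LR^s/Y)$.

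Now let $|k|\le Y$, and choose $i$ with $r_i=R$. We claim that
$\langle\nu_i\rangle_i>Y$. Otherwise (\ref{crt}) gives $k\equiv cU\pmod{b_i^{R-L}}$ with
$U=P/P_i$ and $0<|c|\le Y$. Then $k=cU$ by Lemma 3. This is impossible, because
$b_j\mid U$ and $b_j\nmid k$ for $j\in u\setminus\{i\}$. Hence the terms with $|k|\le Y$
add up to $O(R/Y)$.

Thus $2^L|S_I(K_\br\varphi_J)|\ll(2B^2)^LR^s2^{-R/5}\ll1$, and (\ref{red}) completes the
proof. \qed

\head{2.3 Using the logarithmic derivative.}

In this part the sequence is of Niederreiter type, $|u|\ge2$, $\br\in\NN^u$ and $L\ge1$.
The analogue of Lemma 3 fails because of identities such as $(z+1)^{2^j}-z^{2^j}=1$ over
$\FF_2$. We shall locate all the exceptions. Consider the rational functions
\begin{equation}\label{Phi}
 \Phi=\sum_{i\in u}\Big(k_iF_{i,r_i}+\sum_{l\le\min(L,r_i-1)}k_{i,l}F_{i,l}\Big),
 \qquad k_i\in\FF_b^*,\quad k_{i,l}\in\FF_b .
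\end{equation}
Put $a_i=\lceil r_i/e_i\rceil$ and $D=\prod_{i\in u}\pi_i^{a_i}$. By the linear
independence in Definition 2, $\Phi=H/D$ with $H$ a polynomial prime to $D$, and
$\deg H<\deg D$. We call $\br$ {\it $L$-resonant} if $\deg H\le(2s+1)L$ for some $\Phi$
in (\ref{Phi}). This property persists when $L$ increases.

\stat{Lemma 5.} {\it Let $\rho\in\FF_b(z)$ be nonconstant, and let the distinct monic
irreducible factors of its numerator and denominator have total degree at most $\zeta$.
Suppose that $\ord_\pi(\rho-1)\ge t\ge1$ for an irreducible $\pi$. Then $\rho=\rho_0^q$,
where $\rho_0\in\FF_b(z)$ and $q\ge t/\zeta$ is a power of $b$.}

{\bf Proof.} Write $\rho=\rho_0^q$ with the power $q\ge1$ of $b$ as large as possible.
Then $\rho_0'\ne0$. Since $\rho-1=(\rho_0-1)^q$, we have
$t_0:=\ord_\pi(\rho_0-1)\ge t/q$. The function $\rho_0'/\rho_0$ is a linear combination
of the $\varpi'/\varpi$ over the irreducible factors $\varpi$. So its numerator is a
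nonzero polynomial of degree less than $\zeta$. This numerator is divisible by
$\pi^{t_0-1}$, and therefore $t_0\le\zeta$. \qed

\stat{Lemma 6.} {\it If $\br$ is not $L$-resonant, or if $\#I\le b^{|\br|-(s+1)L}$, then
$|S_I(K_\br g_u)|\ll\omega(L)$.}

{\bf Proof.} By (\ref{red}), it is enough to show that
$|S_I(K_\br\varphi_J)|\ll b^{-L}$. In the second case this follows from (G1).

In the first case, expand $K_\br\varphi_J$ in additive characters of the digits. By
(G1)--(G3), $K_\br\varphi_J(\bx_n)$ is a combination of at most $b^{s(L+1)}$ functions
$e(\Res(n(z)\Phi)/b)$, with $\Phi$ as in (\ref{Phi}). The coefficients have modulus at
most $b^{s(L+1)-|\br|}$. Let $v=\deg D-\deg H$. Since $\Res(z^{v-1}\Phi)\ne0$, such a
function sums to zero over every block of length $b^v$. Its sum over $I$ thus has modulus
at most $2b^v\le2b^{|\br|+E-(2s+1)L}$. The product of the three bounds is $O(b^{-L})$.
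\qed

\stat{Lemma 7.} {\it If $\br$ is $L$-resonant, then there is a power $q\gg\bar r$ of $b$
such that every $r_j$, $j\in u$, is within $O(L)$ of a multiple of $q$.}

{\bf Proof.} Let $R=\bar r=r_i$, and let $C$ be a large constant. If $R\le CL$, take any
power $q\ge R$ and the multiple $0$. So assume that $R>CL$. The implied constants below
do not depend on $C$. Fix $\Phi=H/D$ with $\deg H\le(2s+1)L$.

First we find a second large coordinate. Both $\Phi$ and $F_{i,R}$ have degree at most
$-R+O(L)$, and hence so does $\Psi=\Phi-k_iF_{i,R}$. On the other hand, $\Psi\ne0$,
because it has a pole at $\pi_j$ for $j\in u\setminus\{i\}$. Its denominator divides
$\pi_i^L\prod_{j\ne i}\pi_j^{a_j}$. It follows that $\sum_{j\ne i}r_j\ge R-O(L)$. So
$r_{i'}\ge R/s$ for some $i'\in u\setminus\{i\}$.

Let $h$ be either $i$ or $i'$. Multiplying (\ref{Phi}) by $D$, we get
\begin{equation}\label{cong}
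 H\equiv k_hy_{h,r_h}\prod_{j\in u\setminus\{h\}}\pi_j^{a_j}\pmod{\pi_h^{a_h-L}} .
\end{equation}
Let $w$ be the power of $b$ with $L\le w<bL$. Write $a_j=wa_j'+a_j''$ with
$0\le a_j''<w$, and put
\begin{equation*}
 V=\prod_{j\ne h}\pi_j^{a_j'},\qquad Y=k_hy_{h,r_h}\prod_{j\ne h}\pi_j^{a_j''},\qquad
 t=\Big\lfloor\frac{a_h-L}w\Big\rfloor .
\end{equation*}
Then $\deg Y=O(L)$. Since $r_i$ and $r_{i'}$ are both at least $R/s$, we have
$t\gg R/L$ and $\deg V\gg R/L$. By (\ref{cong}), $H-YV^w=\pi_h^{tw}X$ for a polynomial
$X$.

Every polynomial $X$ over $\FF_b$ has a unique representation
$X=\sum_{0\le c<w}z^cX_c^w$, and $\deg X_c\le(\deg X)/w$. Comparing these
representations, we find that
\begin{equation*}
 H_c-Y_cV=\pi_h^tX_c,\qquad 0\le c<w .
\end{equation*}
Choose $c$ with $Y_c\ne0$. The degrees of $H_c$ and $Y_c$ are bounded above by a
constant. As $C$ is large, $\pi_h^t\nmid Y_cV$, so $H_c\ne0$. For the same reason,
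$\rho=Y_cV/H_c$ is nonconstant and $\ord_{\pi_h}(\rho-1)\ge t-O(1)\gg R/L$.

Lemma 5 applies with $\zeta=O(1)$. It shows that $\rho$ is a $q_h$th power, where
$q_h\gg R/L$ is a power of $b$. For $j\ne h$, the number $\ord_{\pi_j}\rho=a_j'+O(1)$ is
then divisible by $q_h$. Hence $r_j=e_jwa_j'+O(L)$ is within $O(L)$ of a multiple of
$wq_h$. Every $j\in u$ differs from $i$ or from $i'$, so $q=w\min(q_i,q_{i'})$ has the
required properties. \qed

\medskip
Let $L(\br)$ be the least $L\ge1$ for which $\br$ is $L$-resonant. Since $\deg H<\deg D$,
we have $L(\br)\ll\bar r$. We apply Lemma 1(i) if $L(\br)=1$, and Lemma 6 with
$L=L(\br)-1$ otherwise. In view of (\ref{om}), this gives
\begin{equation}\label{Lr}
 |S_I(K_\br g_u)|\ll\omega(L(\br)).
\end{equation}
For all $\br$ with $R\le\bar r<2R$, we may use the same $q\gg R$ in Lemma 7, namely the
smallest that occurs. Each $r_j$ then has $O(L)$ possible values. Also, the multiple of
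$q$ nearest to $r_j$ is $kq$ with $0\le k\ll1$. Thus, for a suitable $k_0$ in the
definition of $d$,
\begin{equation}\label{count}
 \#\{\br:R\le\bar r<2R,\ L(\br)\le L\}\ll L^s,\qquad d(|\br|)\ll L(\br).
\end{equation}

\head{2.4 Construction of the corner $\bg$.}

For Halton's sequence, let $T\ge2$ be the least integer such that
$b_i^T\equiv1\pmod{b_j}$ for all $i\ne j$, and put
\begin{equation}\label{gH}
 \gamma_i=1/(b_i^T-1),\qquad i=1,\dots,s.
\end{equation}
For a sequence of Niederreiter type, number the coordinates so that $\pi_i\ne z$ for
$i>1$. Let $T=2E+1$, and put
\begin{equation}\label{gN}
 \gamma_1=\dots=\gamma_{s-1}=1/(b^T-1),\qquad\gamma_s=b^{E+1}/(b^T-1).
\end{equation}
The digits of $\gamma_i$ are $1$ in the positions divisible by $T$ and $0$ elsewhere. The
one exception is $\gamma_s$ in (\ref{gN}), whose digits $1$ are in the positions
congruent to $E$ modulo $T$. Let $J_M$ be the $(M,\dots,M)$-box containing $\bg$.

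\stat{Lemma 8.} {\it There is a sign $\sigma=\pm1$ with the following property. For
every large multiple $M$ of $T$, some interval $I_M\subset[0,2^{O(M)})$ satisfies
\begin{equation*}
 \sigma S_{I_M}(\one_{[{\bf0},\by)})\gg M^s\qquad\mbox{for all }\by\in J_M .
\end{equation*}}

{\bf Proof.} We shall have $\#I_M\le\min_ib_i^M$. By (\ref{P}), moving $\by$ within $J_M$
then changes the sum by $O(1)$. So let $\by$ be the lower corner of $J_M$.

Let $\mathcal R$ be the set of $\br\in\{1,\dots,M\}^s$ such that the $r_i$th digit of
$\gamma_i$ is $1$ for each $i$. For $\br\in\mathcal R$, let $\mathcal B_\br$ be the
$\br$-box in which $x_i$ shares its first $r_i-1$ digits with $\gamma_i$ and has $r_i$th
digit $0$. These boxes partition $[{\bf0},\by)$.

{\it Halton's sequence.} Take $n^*<B^M$ with $\bx_{n^*}\in J_M$. Then
$\bx_n\in\mathcal B_\br$ if and only if $n-n^*\equiv-b_i^{r_i-1}\pmod{b_i^{r_i}}$ for all
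$i$. By the choice of $T$, this is equivalent to
\begin{equation*}
 n-n^*\equiv\theta P_\br\pmod{P_\br},
\end{equation*}
where $\theta$ is the fractional part of $-\sum_i1/b_i$. The reduced denominator of
$\theta$ is $B\ge6$, so $\theta\ne0,1/2$. For real $t\ge0$, let
\begin{equation*}
 \Delta_\br(t)=\#\{n:n^*\le n<n^*+t,\ \bx_n\in\mathcal B_\br\}-t/P_\br .
\end{equation*}
This function is bounded by $1$, has period $P_\br$ and mean $1/2-\theta$, and equals
$-t/P_\br$ for $t\le\theta P_\br$. So its mean over $[0,2^M]$ is
$1/2-\theta+O(P_\br2^{-M})$, and it is also $O(2^M/P_\br)$. Each dyadic interval contains
$P_\br$ for only $O(M^{s-1})$ vectors $\br\in\mathcal R$. Therefore
\begin{equation*}
 2^{-M}\int_0^{2^M}\sum_{\br\in\mathcal R}\Delta_\br(t)\,dt
 =\Big(\frac12-\theta\Big)\#\{\br\in\mathcal R:P_\br\le2^M\}+O(M^{s-1}).
\end{equation*}
The cardinality on the right is $\gg M^s$. We let $\sigma$ be the sign of $1/2-\theta$,
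and take $I_M=[n^*,n^*+\lceil t\rceil)$ for a suitable $t\le2^M$.

{\it Niederreiter type.} Choose $n^*<b^{(s+1)M+E}$ such that $\bx_{n^*}\in J_M$ and such
that, for $j<M$, the digit $n_j^*$ is nonzero exactly when $j\equiv-1\pmod T$. If
$\pi_1=z$, the second condition follows from the first. Otherwise we impose it through
the Chinese Remainder Theorem, with the additional modulus $z^M$.

Let $I_M=[b^M\lfloor n^*/b^M\rfloor,n^*)$. For each $j<M$ with $j\equiv-1\pmod T$, the
$n\in I_M$ with $\deg(n(z)-n^*(z))=j$ form $n_j^*\ge1$ blocks of length $b^j$. These
blocks partition $I_M$. Fix one of them and fix $\br\in\mathcal R$. Then
$|\br|-j\equiv E+1\pmod{2E+1}$, which leaves two cases.

If $|\br|-j\le-E$, the block contributes $0$ to $S_{I_M}(\one_{\mathcal B_\br})$, by
(\ref{P}).

If $|\br|-j\ge E+1$, the block has no point in $\mathcal B_\br$. Indeed,
$\bx_n\in\mathcal B_\br$ implies that $\pi_i^{\lfloor(r_i-1)/e_i\rfloor}$ divides
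$n(z)-n^*(z)$ for all $i$, so that $j\ge|\br|-E$. The contribution is then
$-b^{j-|\br|}$.

Thus no contribution is positive. Each $\br\in\mathcal R$ with $E<|\br|\le M$ receives
the contribution $-b^{-E-1}$ from $j=|\br|-E-1$, and there are $\gg M^s$ such $\br$. This
gives the lemma with $\sigma=-1$. \qed

\stat{Completion of the proof of Theorem 1.} Put
\begin{equation*}
 \Omega(m)=\sum_{0\le L\le m}(L+1)^{s-1}\omega(L).
\end{equation*}
Since $\omega$ is nonincreasing, $\Omega(2m)\ll\Omega(m)$. Let $f\in W$ and
$m=\lceil\log_2N\rceil$. We apply Lemma 1(ii) to each term of (\ref{RN}), with a total
error $O(\omega(0))$. For Halton's sequence, Lemmas 2 and 4 give
\begin{equation}\label{HH}
 |R_N(f)|\ll\omega(0)+\sum_{r\le m}\omega(\lfloor r/3\rfloor)
 +\sum_{R\le m}R^{s-1}\omega(\lfloor\eta R\rfloor)\ll\Omega(m).
\end{equation}
For a sequence of Niederreiter type and $|u|\ge2$, we sort the $\br$ by the dyadic size
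of $L(\br)$. From (\ref{Lr}) and (\ref{count}),
\begin{equation}\label{shell}
 \sum_{R\le\bar r<2R}|S_I(K_\br g_u)|\ll\sum_{1\le2^k\ll R}2^{ks}\omega(2^k)
 \ll\Omega(R).
\end{equation}
Together with Lemma 2, this gives
\begin{equation}\label{NN}
 |R_N(f)|\ll\sum_{1\le2^k\le m}\Omega(2^k).
\end{equation}
If $A>s$, then $\Omega(m)\ll\|f\|_A$, and both bounds for $R_N(f)$ follow.

\smallskip
{\it The rest of} (a). Here the constants may depend on $f$. Suppose, say, that
$\mu_1\ne0$. We have
$x_{n,1}-1/2=\sum_{l\ge1}b_1^{-l}(n_{1,l-1}-(b_1-1)/2)$. The sums of
$n_{1,l-1}-(b_1-1)/2$ over $n<N$ are nonpositive and have period $b_1^l$ in $N$. Their
mean is $-b_1^{l-1}(b_1^2-1)/12$. So for every $M$ there is an $N\le b_1^M$ with
$|S_N(x_1)|\gg M$.

Let $M'=\lceil M\log_2b_1\rceil$, and let $t$ run over the multiples of $b_1^{M'}$ in
$[0,B^{M'})$. For $n<N$ we have $x_{t+n,1}=x_{n,1}+O(1/N)$. For $i>1$, the mean of
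$x_{t+n,i}$ over $t$ is $1/2+O(1/N)$. Since $R_t(f)$ and $R_{t+N}(f)$ are bounded, the
mean of $S_{t+N}(f)-S_t(f)$ equals $\mu_1S_N(x_1)+O(1)$. As $t+N\le2^{O(M)}$, the upper
limit in (a) is positive.

\smallskip
{\it The rest of} (b). Now let $N=b^m$, and apply Lemma 1(ii) to (\ref{anova}). By
(\ref{P}), $S_N(K_\br g_u)=0$ for $|\br|\le m-E$. If $|u|=1$, at most $E$ terms remain,
and Lemma 1(i) bounds them. If $|u|\ge2$, the remaining $\br$ satisfy
$(m-E)/s<\bar r\le m$, so they fall into $O(1)$ sums (\ref{shell}). Hence
$|S_{b^m}(f)|\ll\Omega(m)\ll\|f\|_A$.

\smallskip
{\it Proof of} (c). Again let $N=b^m$. For a triangular sequence, the $x_{n,i}$ with
$n<N$ are the numbers $k/N$, $0\le k<N$, in some order. Also
$\sum_{k<N}\kappa(k/N,y)=\{Ny\}-1$ for $0\le y<1$. By (\ref{appr}),
\begin{equation*}
 S_N(Kg_{\{i\}})=\int_0^1(\{Ny\}-1)g_{\{i\}}(y)\,dy=-\mu_i/2+O(\omega(m)).
\end{equation*}
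For $|u|\ge2$ we use Lemma 1(ii) with $2m$ in place of $m$. The set $Z$ has measure
$O(b^{-m})$. With $L=\lfloor m/(s+1)\rfloor$, (\ref{om}) and (\ref{appr}) give
\begin{equation*}
 \int_Z|g_u|\ll\omega(L)+b^{sL-m}\|g_u\|_1\ll\omega(L).
\end{equation*}
Both errors are acceptable, because $d(m)\le m$.

It remains to treat the $\br$ with $|\br|>m-E$ and $\bar r\le2m$. Put
\begin{equation*}
 L^*(\br)=\max\big(L(\br),\lfloor(|\br|-m)/(s+1)\rfloor\big).
\end{equation*}
By (\ref{Lr}) and the second case of Lemma 6, $|S_N(K_\br g_u)|\ll\omega(L^*(\br))$. By
(\ref{count}), only $O(L^s)$ of these $\br$ have $L^*(\br)\le L$, and
\begin{equation*}
 d(m)\le d(|\br|)+\big||\br|-m\big|\le C_1L^*(\br)
\end{equation*}
with a constant $C_1\ge s$. Their total contribution is therefore
\begin{equation*}
 \ll\sum_{k\ge0,\ 2^{k+1}\ge d(m)/C_1}2^{ks}\omega(2^k)
 \ll_{f,\alpha}2^{-\alpha d(m)/(4C_1)} .
\end{equation*}
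This proves (c) with $\delta=1/(4C_1)$. \qed

\stat{Completion of the proof of Theorem 2.} The sum $S_{I_M}$ is a difference of two
sums $S_N$ with $N\le2^{O(M)}$. So (a) is Lemma 8 with $\by=\bg$.

If $0\le A\le s-1$, then $\Omega(m)\ll\|f\|_Am^{s-A}$ and $|\mu_i|\le\|f\|_A$. The upper
bound in (b) now follows from (\ref{HH}) and (\ref{NN}).

Let $0<A<s-1$. Let $f_M$ be the mean of $\one_{[{\bf0},\by)}$ over $\by\in J_M$. It is a
product of $s$ continuous piecewise linear functions, and
$\omega_{f_M}(L)\ll\min(1,2^{-L}B^M)$. In particular, $\|f_M\|_{s-1}\ll M^{s-1}$ in the
seminorm of $W_{s-1}$. Define
\begin{equation}\label{fA}
 f=\sum_{k\ge1}M_k^{-A}f_{M_k},\qquad M_k=T\cdot k!\,.
\end{equation}
The terms with $B^{M_k}\le2^{L/2}$ contribute $O(2^{-L/2})$ to $\omega_f(L)$. The other
terms have $M_k\gg L+1$ and contribute $O((L+1)^{-A})$. Thus $f\in W_A$.

Take $k$ large and $I=I_{M_k}$. For $l\ge k$ we have $J_{M_l}\subseteq J_{M_k}$, so
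$\sigma S_I(f_{M_l})\gg M_k^s$ by Lemma 8. For $l<k$, the upper bound already proved for
$W_{s-1}$ gives $|S_I(f_{M_l})|\ll M_l^{s-1}M_k$. Hence, with a constant $c>0$,
\begin{equation*}
 \sigma S_I(f)\ge cM_k^{s-A}-O\big(M_{k-1}^{s-1-A}M_k\big)
 =\big(c-O(k^{-(s-1-A)})\big)M_k^{s-A}.
\end{equation*}
Since $I\subset[0,2^{O(M_k)})$, the lower bound in (b) follows. \qed

\bigskip
\noindent{\bf Bibliography.}

\smallskip
[Bi] Bilu, Yu.F., The many faces of the subspace theorem, S\'eminaire Bourbaki,
exp.~967, Ast\'erisque 317 (2008), 1--38.

[De] Derksen, H., A Skolem--Mahler--Lech theorem in positive characteristic and finite
automata, Invent. Math. 168 (2007), 175--224.

[Fa] Faure, H., Discr\'epance de suites associ\'ees \`a un syst\`eme de num\'eration
(en dimension $s$), Acta Arith. 41 (1982), 337--351.

[Ha] Halton, J.H., On the efficiency of certain quasi-random sequences of points in
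evaluating multi-dimensional integrals, Numer. Math. 2 (1960), 84--90.

[HeLa] Hellekalek, P., Larcher, G., On functions with bounded remainder, Ann. Inst.
Fourier 39 (1989), no.~1, 17--26.

[Le1] Levin, M.B., On the lower bound of the discrepancy of Halton's sequence,
arXiv:1412.8705.

[Le2] Levin, M.B., On the lower bound of the discrepancy of Halton's sequence II,
arXiv:1507.08529.

[Le3] Levin, M.B., On the lower bound of the discrepancy of $(t,s)$ sequences: I,
arXiv:1505.06610.

[Le4] Levin, M.B., On the upper bound of the $L_p$ discrepancy of Halton's sequence and
the Central Limit Theorem for Hammersley's net, arXiv:1806.11498.

[Ma] Mason, R.C., Diophantine Equations over Function Fields, Cambridge Univ. Press,
Cambridge, 1984.

[Ni1] Niederreiter, H., Low-discrepancy and low-dispersion sequences, J. Number Theory 30
(1988), 51--70.

[Ni2] Niederreiter, H., Random Number Generation and Quasi-Monte Carlo Methods, SIAM,
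Philadelphia, 1992.

[Ow] Owen, A.B., Randomized quasi-Monte Carlo integration, arXiv:2608.17143.

[OwPa] Owen, A.B., Pan, Z., Where are the logs?, arXiv:2110.06420.

[Sc] Schlickewei, H.P., The $p$-adic Thue--Siegel--Roth--Schmidt theorem, Arch. Math. 29
(1977), 267--270.

[So] Sobol', I.M., On the distribution of points in a cube and the approximate evaluation
of integrals, USSR Comput. Math. Math. Phys. 7 (1967), no.~4, 86--112.

[St] Stothers, W.W., Polynomial identities and Hauptmoduln, Quart. J. Math. Oxford (2) 32
(1981), 349--370.

[Te] Tezuka, S., Polynomial arithmetic analogue of Halton sequences, ACM Trans. Model.
Comput. Simul. 3 (1993), 99--107.

\end{document}
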